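# High-frequency Stokes flow along fractal, Lipschitz and sharp-edged pore walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamic permeability of a periodic porous medium with non-smooth walls, as the thickness $\delta$ of the viscous layer tends to zero. For a plane channel with arbitrary walls, we identify the exponent of the viscous correction as the root of an equation involving the integral means spectrum of a conformal map. This exponent always exceeds $3/4$. Hence the classical prediction based on the fractal dimension is false for the von Koch wall, and for every plane channel wall of dimension larger than $5/4$. For Lipschitz walls, in any dimension, we prove the law of Johnson, Koplik and Dashen with its exact constant. For re-entrant edges of opening $\alpha$, in two and three dimensions, we show that the next term is of order $\delta^{2\pi/\alpha}$ and has a negative coefficient.

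**AMS subject classifications.** 76S05, 76D07, 35B25, 30C55

**Key words.** dynamic permeability, Stokes equations, boundary layers, rough walls, edge singularities, integral means spectrum

## 1. Introduction

Sound travelling through a rock or a foam is damped in a thin viscous layer along the pore walls. At frequency $\omega$ and kinematic viscosity $\nu$, this layer has complex thickness $\delta=(i\nu/\omega)^{1/2}$. The macroscopic response is the dynamic permeability
$$k(\delta)=\delta^2\big(\|E\|_{L^2}^2-D(\delta)\big),$$
where $E$ is the inviscid flow through the pores and $D$ is the viscous correction. For a smooth wall $\Gamma$, Johnson, Koplik and Dashen [8] derived the law
$$D(\delta)\sim\delta\int_\Gamma|E|^2\,d\sigma\qquad(\delta\to0).\tag{1.1}$$
It underlies the standard models of poroacoustics. Formal expansions to all orders, again for smooth walls, are given in [11].

Real walls are rough, and we consider three questions.

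1. *What replaces (1.1) on a fractal wall?* The usual heuristic, which goes back to [8, 9], takes $D$ proportional to the volume of the layer. For a wall of Minkowski dimension $d_f$ in $\mathbb R^d$, this gives
$$|D(\delta)|\approx|\delta|^{\,d-d_f}.\tag{1.2}$$
Pozrikidis [17] found a law governed by the dimension for flow along fractal grooves. For flow across them, his computations suggested a power law whose exponent was not identified.
2. *Does (1.1) hold on a Lipschitz wall?* There $E$ may be unbounded, and normal coordinates do not exist.
3. *What is the next term at a sharp edge?* Achdou and Avellaneda [1] predicted a non-analytic term for plane wedges. Cortis, Smeulders, Guermond and Lafarge [3] proposed a different exponent, $2\pi/\alpha$ for a fluid angle $\alpha$, and supported it numerically. See also [11] for later computations.

To our knowledge, none of these predictions had been proved or disproved. We disprove (1.2) and determine the correct exponent for every plane channel. We prove (1.1) for all Lipschitz walls. We confirm the exponent of [3], also for curved edges in space, and show that the associated universal constant never vanishes.

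On a fractal wall, the flow is screened from most of the layer, so that harmonic measure matters rather than volume. A similar role of harmonic measure was proposed by Halsey and Leibig [5] for the impedance of rough electrodes. Our numerical bound on the exponent relies on estimates of Hedenmalm and Shimorin [6].

For the other two questions, we build the boundary layer by averaging $E$ along the flow of a vector field transversal to the wall. The result is exactly divergence free and satisfies the no-slip condition. Its energy can be computed from the Rellich identity. Near an edge, the next term is minus the squared norm of its residual, which explains the sign. Corner layers for scalar singular perturbations were constructed by Nazarov [14], but we know of no earlier proof that the term in question is non-zero.

Section 2 describes the setting and Section 3 states the results. Section 4 contains the variational tools and the construction of the layer. The proofs are completed in Section 5.

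## 2. Geometry and problem settings

### 2.1. Geometry

The pore space is an open subset $\Omega$ of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$. We set $\Gamma=\partial\Omega$ and $\rho=\operatorname{dist}(\cdot,\mathbb T^d\setminus\Omega)$. The flow is driven in the direction of a unit vector $e$. We use three classes of walls.

**(i) Channels.** Here $d=2$, $e=e_1$, and $\Omega$ is a relatively compact domain in $(\mathbb R/\mathbb Z)\times(0,1)$. Its complement in the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$ has exactly two components, $K_0$ containing the lower end and $K_1$ the upper end. No regularity is assumed.

There is a conformal map $F$ from a strip $\{0<\operatorname{Im}\zeta<h\}$ onto the lift of $\Omega$ to $\mathbb C$, with $F(\zeta+1)=F(\zeta)+1$. Its integral means and their spectrum are
$$I_s(\eta)=\int_0^1\big(|F'(t+i\eta)|^{-s}+|F'(t+i(h-\eta))|^{-s}\big)\,dt,\qquad \beta(-s)=\limsup_{\eta\to0}\frac{\log I_s(\eta)}{\log(1/\eta)}.$$

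**(ii) Lipschitz walls.** The set $\Omega$ is locally the epigraph of a Lipschitz function. We denote by $n$ the *inner* unit normal and by $\sigma$ the surface measure.

**(iii) Walls with edges.** Here $d\in\{2,3\}$. The wall is Lipschitz, and smooth outside a finite disjoint union $\Sigma$ of points ($d=2$) or smooth closed curves ($d=3$). Along each component $\Sigma_j$, two smooth faces meet at a constant angle $\alpha_j\in(0,2\pi)\setminus\{\pi\}$, measured in the fluid.

Precisely, near $\Sigma_j$ there are smooth coordinates $(z,\xi)\in\Sigma_j\times\mathbb R^2$ in which $\Omega$ is $\Sigma_j$ times a sector of opening $\alpha_j$, and the metric equals $dz^2+|d\xi|^2$ at $\xi=0$. We put $r=|\xi|$ near $\Sigma$ and extend $r$ as a smooth positive function elsewhere. For $d=2$, integrals over $\Sigma$ are sums.

### 2.2. Notations and definitions

Fields on $\Omega$ are extended by zero, and $\|\cdot\|$ is the $L^2$ norm. The dot product of complex vectors is bilinear. Let $\mathcal D$ be the space of smooth divergence-free fields with compact support in $\Omega$. Let $H$ and $V$ be its closures in $L^2$ and $H^1$.

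We write $\operatorname{curl}u=(\partial_iu_j-\partial_ju_i)_{i<j}$. Its adjoint is $(\operatorname{curl}^*\Theta)_j=-\sum_i\partial_i\Theta_{ij}$, with $\Theta$ antisymmetric. For $u,\varphi\in V$ one has $\int\nabla u:\nabla\varphi=\int\operatorname{curl}u\cdot\operatorname{curl}\varphi$.

The inviscid flow $E$ is the orthogonal projection of $e$ onto $H$. For $\operatorname{Re}\delta>0$, let $u_\delta\in V$ solve
$$\langle u_\delta,\varphi\rangle_\delta:=\int u_\delta\cdot\varphi+\delta^2\int\nabla u_\delta:\nabla\varphi=\int E\cdot\varphi\qquad\forall\varphi\in V.$$
This is the cell problem $u_\delta-\delta^2\Delta u_\delta+\nabla p=e$, $\operatorname{div}u_\delta=0$, with no slip on $\Gamma$. We define
$$k(\delta)=\delta^2\int u_\delta\cdot e,\qquad D(\delta)=\|E\|^2-\int u_\delta\cdot E.$$

A statement holds *in sectors* if, for each $\epsilon>0$, it holds uniformly as $\delta\to0$ with $|\arg\delta|\le\pi/2-\epsilon$. The physical case is $\arg\delta=\pi/4$. Constants $c,C$ do not depend on $\delta$.

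## 3. Main results

### 3.1. The case of a fractal wall

**Theorem 3.1.** *Let $\Omega$ be a channel. The equation*
$$\kappa+\beta(-\kappa)=1$$
*has a unique positive root, and in sectors*
$$\liminf_{\delta\to0}\frac{\log|D(\delta)|}{\log|\delta|}=\kappa.$$
*Moreover $3/4<\kappa\le1$.*

**Corollary 3.2.** *The law (1.2) fails for every channel whose wall has dimension $d_f>5/4$. This includes the von Koch wall, with $d_f=\log4/\log3$. It also fails for a three-dimensional medium whose permeability tensor is a multiple of the identity.*

The lower bound on $\kappa$ uses the universal spectrum
$$B(t)=\sup_f\ \limsup_{R\to1^-}\frac{\log\int_0^{2\pi}|f'(Re^{i\theta})|^t\,d\theta}{\log\frac1{1-R}},$$
where $f$ ranges over the univalent functions on the unit disc. The function $B$ is convex, and the table of bounds in [6] gives
$$B(-0.8)\le0.272,\qquad B(-0.7)\le0.213.\tag{3.1}$$
The bound $B(-1)<1/4$ announced in [15] would give $\kappa>4/5$ by the same proof. We do not use it.

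### 3.2. The case of a Lipschitz wall

**Theorem 3.3.** *Let $\Gamma$ be Lipschitz, with $d\ge2$. Then, in sectors,*
$$D(\delta)=\delta\int_\Gamma|E|^2\,d\sigma+o(|\delta|).$$

If $E\neq0$, this reads $k(\delta)=\delta^2\|E\|^2\,(1-2\delta/\Lambda+o(|\delta|))$. Here $\Lambda=2\|E\|^2/\int_\Gamma|E|^2d\sigma$ is the characteristic length of [8].

### 3.3. The case of sharp edges

Assume that $\alpha:=\max_j\alpha_j>\pi$, and set $\lambda=\pi/\alpha\in(1/2,1)$. In the sector $W=\{0<\theta<\alpha\}$, let $E_0=\nabla(|\xi|^\lambda\cos\lambda\theta)$.

We use the classical edge asymptotics for the Neumann problem with smooth data [4, 10, 12], in the following form. The field $E$ is smooth up to $\Gamma\setminus\Sigma$. There are $\mu\in(\lambda,1)$ and a smooth function $a$ on $\Sigma$, vanishing on the edges with $\alpha_j<\alpha$, such that near $\Sigma$
$$E=a(z)E_0(\xi)+E',\qquad |E'|+r|\nabla E'|\le Cr^{\mu-1}.\tag{3.2}$$

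**Theorem 3.4.** *There is a constant $c(\alpha)\in(0,\infty)$, depending only on $\alpha$, such that in sectors*
$$D(\delta)=\delta\int_\Gamma|E|^2\,d\sigma-c(\alpha)\,\delta^{2\pi/\alpha}\int_\Sigma a^2\,dz+o(|\delta|^{2\pi/\alpha}).$$

In a polygonal channel, such as those of [3], the stream function is extremal on the walls. Its first singular coefficient at each corner is therefore non-zero. So $a\ne0$, and the order $2\pi/\alpha$ is exact.

Polyhedral vertices and edges of variable angle are covered by Theorem 3.3 only. For general three-dimensional fractal walls, we do not determine the exponent.

## 4. Technical preliminaries

### 4.1. Variational properties of the correction

For $u,\varphi\in V$ set
$$J(u)=\int(E-u)\cdot(E-u)+\delta^2\int\nabla u:\nabla u,\qquad \ell_u(\varphi)=\langle u,\varphi\rangle_\delta-\int E\cdot\varphi.$$
We denote by $\|\ell_u\|_*$ the norm dual to $\|\varphi\|_\delta=(\|\varphi\|^2+|\delta|^2\|\nabla\varphi\|^2)^{1/2}$.

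**Lemma 4.1.**

*(a) In sectors, $|D(\delta)-J(u)|\le C\|\ell_u\|_*^2$. For $\delta>0$ and real $u$, one has $D(\delta)=J(u)-\|\ell_u\|_*^2$. In particular $D(\delta)$ is then the minimum of $J$, and it is non-decreasing in $\delta$.*

*(b) $D$ is holomorphic for $\operatorname{Re}\delta>0$, and $|D(\delta)|\asymp D(|\delta|)$ in sectors.*

*(c) Let $g$ be holomorphic for $\operatorname{Re}\delta>0$, with $g=O(|\delta|^\gamma)$ in sectors. If $\delta^{-\gamma}g(\delta)$ has a limit along the positive axis, it has the same limit in sectors.*

*Proof.* Expanding $J$ gives
$$J(u)=D(\delta)+\langle u-u_\delta,u-u_\delta\rangle_\delta,\qquad \ell_u=\langle u-u_\delta,\cdot\rangle_\delta.$$
In sectors $|\langle\varphi,\bar\varphi\rangle_\delta|\ge c\|\varphi\|_\delta^2$, so (a) follows.

As in [2], let $m$ be the spectral measure of $E$ for the Stokes operator. Then
$$D(\delta)=\int\frac{t}{t+\delta^{-2}}\,dm(t).$$
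The integrand has modulus comparable to $t/(t+|\delta|^{-2})$. For fixed $\delta$, its values lie in a sector of opening at most $\pi-2\epsilon$. This proves (b).

For (c), apply Vitali's theorem to $\delta\mapsto(t\delta)^{-\gamma}g(t\delta)$ as $t\downarrow0$. ∎

### 4.2. The inviscid flow near a Lipschitz wall

In the rest of this section $\Gamma$ is Lipschitz. Then $H$ and $V$ consist of all divergence-free fields in $L^2(\mathbb T^d)$ and $H^1(\mathbb T^d)$, respectively, that vanish outside $\Omega$. The proofs in [18, Ch. I] apply on the torus.

Thus $E=e-\nabla p$ in $\Omega$, where $p$ is harmonic with Neumann data $e\cdot n$. By the theorem of Jerison and Kenig [7] (see [13] for manifolds), the non-tangential maximal function of $E$ belongs to $L^2(\Gamma)$. Moreover $E$ has non-tangential limits almost everywhere, and $E\cdot n=0$.

Green's formula may therefore be applied to expressions linear or quadratic in $E$. First, as distributions on $\mathbb T^d$,
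$$\operatorname{curl}E=G\sigma,\qquad G_{ij}=n_iE_j-n_jE_i,\qquad|G|=|E|.\tag{4.1}$$
Next, for a smooth vector field $X$ define the quadratic form
$$q(w)=\int\Big(w\cdot(w\cdot\nabla)X-\tfrac12(\operatorname{div}X)\,w\cdot w\Big).$$
Integrating $\operatorname{div}\big((E\cdot X)E-\frac12|E|^2X\big)$ over $\Omega$ gives the Rellich identity
$$q(E)=\frac12\int_\Gamma|E|^2\,X\cdot n\,d\sigma.\tag{4.2}$$

### 4.3. A boundary layer built by transport

Fix a smooth real field $X$ on $\mathbb T^d$ with $X\cdot n\ge c>0$ almost everywhere on $\Gamma$. One exists by a partition of unity. Let $\Phi_t$ be its flow and $j_t=\det D\Phi_t$. Differentiating $\int_\Omega(f\circ\Phi_t)j_t$ in $t$ and using the divergence theorem, we get
$$\int_\Omega f-\int_{\Phi_t\Omega}f=\int_0^t\!\!\int_\Gamma f(\Phi_sy)\,j_s(y)\,X\cdot n\,d\sigma(y)\,ds.\tag{4.3}$$
In particular $\Phi_t\Omega\subset\Omega$ for $t>0$, up to a null set.

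Consider the two groups
$$T_tw=w\circ\Phi_{-t},\qquad S_tw=(j_t^{-1}D\Phi_t\,w)\circ\Phi_{-t}.$$
Their generators are $-X\cdot\nabla$ and $-L$, where
$$L=X\cdot\nabla+N,\qquad Nw=(\operatorname{div}X)w-(w\cdot\nabla)X.$$
Both groups grow at most exponentially on each $L^p$ and each $H^k$, $k\in\mathbb Z$. Hence the resolvents
$$R=(1+\delta X\cdot\nabla)^{-1}=\frac1\delta\int_0^\infty e^{-t/\delta}T_t\,dt,\qquad(1+\delta L)^{-1}=\frac1\delta\int_0^\infty e^{-t/\delta}S_t\,dt$$
are bounded on these spaces, uniformly in sectors.

The Piola transform $S_t$ preserves divergence-free fields, so $S_tH\subset H$ for $t\ge0$. Our approximation is
$$u=(1+\delta L)^{-1}E\in H,\qquad v=E-u=\delta Lu.\tag{4.4}$$

**Lemma 4.2.** *In sectors, $u\in V$ and*
$$\|\operatorname{curl}u-R(G\sigma)\|\le C|\delta|^{1/2},\qquad\|v\|^2\le C|\delta|,\qquad\int v\cdot v=\delta\,q(u).$$
*Moreover*
$$|\delta|^2\|R(G\sigma)\|^2\le\int_0^\infty\!\!\int_\Gamma|e^{-2t/\delta}|\,\frac{|E|^2}{X\cdot n}\,j_t\,d\sigma\,dt\le C|\delta|.\tag{4.5}$$

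*Proof.* For smooth $\Theta$,
$$\int R(G\sigma)\cdot\Theta=\frac1\delta\int_0^\infty\!\!\int_\Gamma e^{-t/\delta}\,G(y)\cdot\Theta(\Phi_ty)\,j_t\,d\sigma\,dt.\tag{4.6}$$
The Cauchy–Schwarz inequality and (4.3), applied to $f=|\Theta|^2$, give (4.5).

We have $\operatorname{curl}Lu=X\cdot\nabla\operatorname{curl}u+Zu$, where $Z$ is a first-order operator with smooth coefficients. Taking the curl of $u+\delta Lu=E$ yields
$$\operatorname{curl}u=R(G\sigma)-\delta RZu.$$
Write $u=\int u+Y\operatorname{curl}u$, where the Biot–Savart operator $Y$ of the torus gains one derivative. Then
$$(1+\delta RZY)\operatorname{curl}u=R(G\sigma)-\delta RZ\Big(\int u\Big).$$
The right side belongs to $L^2$. For small $\delta$, the operator on the left is invertible by a Neumann series, on both $H^{-1}$ and $L^2$. Hence $u\in V$ and $\|u\|_{H^1}\le C|\delta|^{-1/2}$. This gives the first estimate.

Since $(Lu)_i=\sum_j\partial_j(X_ju_i-u_jX_i)$, the field $v$ has mean zero. As $v\in H$, we obtain $\int v\cdot E=\int v\cdot e=0$. Therefore
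$$\int v\cdot v=-\delta\int Lu\cdot u=\delta\,q(u).$$
In the same way $\delta^{-1}\|v\|^2=-\int Lu\cdot\bar u$. The real part of the right side is at most $C\|u\|^2\le C$, and $\operatorname{Re}\delta^{-1}\ge c|\delta|^{-1}$. This bounds $\|v\|^2$. ∎

## 5. Proof of the main results

### 5.1. The case of a fractal wall

By Lemma 4.1(b), it is enough to consider $\delta>0$.

#### 5.1.1. The inviscid flow

Let $\nabla^\perp=(\partial_2,-\partial_1)$. Put $\psi_0=\operatorname{Im}F^{-1}$, extended continuously by $0$ on $K_0$ and by $h$ on $K_1$.

The elements of $\mathcal D$ are the fields $\nabla^\perp\psi$, with $\psi$ smooth, zero near $K_0$ and equal to a constant $\psi(K_1)$ near $K_1$. For such $\psi$, conformal invariance gives
$$\int\nabla\psi_0\cdot\nabla\psi=\psi(K_1)=\int e_1\cdot\nabla^\perp\psi.$$
Truncating $\psi_0$ near the values $0$ and $h$ shows that $\nabla^\perp\psi_0\in H$. Thus $E=\nabla^\perp\psi_0$, and $|E|=|(F^{-1})'|$.

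#### 5.1.2. Two-sided estimates

**Lemma 5.1.** *For small $\delta>0$,*
$$c\int_{\{\rho<\delta\}}|E|^2\le D(\delta)\le C\int_\Omega\min\Big(1,\frac{\delta^2}{\rho^2}\Big)|E|^2.$$

*Proof.* Every small circle centred on $\partial K_j$ meets $K_j$, because $K_j$ is connected and unbounded. Let $f$ be continuous, of class $H^1$ near the walls, and zero on $K_0\cup K_1$. The Poincaré inequality on circles gives $\int_{B'}f^2\le C\delta^2\int_{B'}|\nabla f|^2$ for each disc $B'$ of radius $2\delta$ centred on $\Gamma$. Covering $\Omega\cap\{\rho<\delta\}$ by such discs with bounded overlap, we get
$$\int_{\{\rho<\delta\}}f^2\le C\delta^2\int_{\{\rho<2\delta\}}|\nabla f|^2.\tag{5.1}$$
By density, (5.1) holds for the components of $u_\delta$. Hence
$$\int_{\{\rho<\delta\}}|E|^2\le2\|E-u_\delta\|^2+C\delta^2\|\nabla u_\delta\|^2\le CD(\delta).$$

For the upper bound, choose a smooth $\chi$ equal to $0$ on $\{\rho<\delta\}$ and to $1$ on $\{\rho>2\delta\}$, with $|\nabla^k\chi|\le C\delta^{-k}$. Let $f=\psi_0$ near $K_0$ and $f=\psi_0-h$ near $K_1$. The function $\psi=\psi_0-(1-\chi)f$ satisfies $\nabla^\perp\psi\in\mathcal D$, and
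$$J(\nabla^\perp\psi)\le C\int_{\{\rho<2\delta\}}\big(|E|^2+\delta^{-2}f^2\big)+C\delta^2\int_{\{\rho>\delta\}}|\nabla E|^2.$$
By (5.1), the first integral is at most $C\int_{\{\rho<4\delta\}}|E|^2$. Since $E$ is harmonic in $\Omega$, interior estimates bound the second by $C\int_{\{\rho>\delta/2\}}\rho^{-2}|E|^2$. Lemma 4.1(a) concludes. ∎

#### 5.1.3. Proof of Theorem 3.1

The function $s\mapsto\beta(-s)$ vanishes at $0$. It is convex by Hölder's inequality, and finite by the Koebe distortion theorem [16]. The horizontal mean of the periodic harmonic function $\log|F'|$ is affine in $\eta$, so Jensen's inequality gives $\beta(-s)\ge0$. Thus $s+\beta(-s)$ is continuous and strictly increasing for $s\ge0$. It takes the value $1$ at a unique $\kappa\in(0,1]$.

Let $0<s<2$. By Lemma 5.1 and Fubini's theorem,
$$\int_0^1D(\delta)\,\frac{d\delta}{\delta^{1+s}}<\infty\iff\int_\Omega\rho^{-s}|E|^2<\infty.$$
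Koebe's theorem gives $\rho(F(t+i\eta))\asymp\min(\eta,h-\eta)\,|F'(t+i\eta)|$. Changing variables, we obtain
$$\int_\Omega\rho^{-s}|E|^2\asymp\int_0^{h/2}\eta^{-s}I_s(\eta)\,d\eta.\tag{5.2}$$

This integral converges if $s+\beta(-s)<1$. Conversely, the distortion theorem gives $I_s(\eta')\asymp I_s(\eta)$ for $\eta\le\eta'\le2\eta$. Convergence therefore implies $I_s(\eta)\le C\eta^{s-1}$, and hence $s+\beta(-s)\le1$.

So $\int_0^1D(\delta)\delta^{-1-s}d\delta$ converges for $s<\kappa$ and diverges for $s>\kappa$. Since $D$ is monotone, $D(\delta)=O(\delta^s)$ holds for all $s<\kappa$ and for no $s>\kappa$. This is the stated limit.

It remains to bound $\kappa$ from below. Let $g$ map the unit disc conformally onto the strip, and put $f=F\circ g$. On the preimage of one period, $|g'|\asymp1$ and $1-|\zeta|$ is comparable to the distance from $g(\zeta)$ to the boundary of the strip. Hence (5.2) is at most
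$$C\int_{|\zeta|<1}(1-|\zeta|)^{-s}|f'(\zeta)|^{-s}\,dA(\zeta),$$
which is finite when $s+B(-s)<1$. By (3.1) and convexity, $B(-3/4)\le0.2425<1/4$. The condition therefore holds for some $s>3/4$. ∎

#### 5.1.4. Proof of Corollary 3.2

Theorem 3.1 gives $D=O(|\delta|^{3/4})$. If $d_f>5/4$, then $2-d_f<3/4$, so (1.2) fails. For the von Koch curve, $2-d_f=0.738\ldots$

For the spatial example, take a channel $\Omega\subset(\mathbb R/\mathbb Z)\times(0,\frac12)$ bounded by a periodic von Koch curve and a straight line. Consider the duct $\Omega'=\Omega\times(\frac12,1)$, whose wall has dimension $1+d_f$.

Integrating test fields in $x_3$ shows that the inviscid flow of $\Omega'$ in the direction $e_1$ is $(E,0)$. In the directions $e_2$ and $e_3$ it is zero. Use the test field $(u_\delta,0)\chi(x_3)$, where $\chi$ is a cut-off at distance $\delta$ from the two flat sides. This gives
$$D_{\Omega'}(\delta)\le C\big(D_\Omega(\delta)+\delta\big)\le C\delta^{3/4}.$$
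The images of $\Omega'$ under the three cyclic permutations of the axes are disjoint. Their union has permeability tensor $k_{\Omega'}\operatorname{Id}$, and (1.2) would again give the exponent $2-d_f<3/4$. ∎

### 5.2. The case of a Lipschitz wall

By Lemma 4.1(b) and (c), it suffices to prove Theorem 3.3 for $\delta>0$.

#### 5.2.1. The upper bound

Take $u$ from (4.4). By Lemma 4.2, $u\to E$ in $L^2$, and
$$D(\delta)\le J(u)=\delta\,q(u)+\delta^2\|\operatorname{curl}u\|^2.$$
Using (4.2), (4.5) and $j_t\le e^{Ct}$, we find
$$\limsup_{\delta\to0}\frac{D(\delta)}\delta\le\frac12\int_\Gamma|E|^2\Big(X\cdot n+\frac1{X\cdot n}\Big)d\sigma.$$
Choose smooth functions $f_k$, bounded above and below by fixed positive constants, that converge to $1/(X\cdot n)$ almost everywhere on $\Gamma$. Apply the inequality to $f_kX$ and let $k\to\infty$. The right side tends to $\int_\Gamma|E|^2d\sigma$.

#### 5.2.2. The lower bound

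For every continuous $f$,
$$\frac1\delta\int_\Omega f\,e^{-2\rho/\delta}\longrightarrow\frac12\int_\Gamma f\,d\sigma.\tag{5.3}$$
Indeed, in a chart where $\Omega=\{x_d>g(x')\}$, put $x_d=g(x')+\delta t$. Then $\rho/\delta\ge ct$, and $\rho/\delta\to t\,n_d$ wherever $g$ is differentiable. Dominated convergence gives (5.3).

Let $\Theta_0$ be a smooth real antisymmetric field, and put $\Theta=e^{-\rho/\delta}\Theta_0$. By (4.1),
$$\int_\Gamma G\cdot\Theta_0\,d\sigma=\int_\Omega(E-u_\delta)\cdot\operatorname{curl}^*\Theta+\int_\Omega\operatorname{curl}u_\delta\cdot\Theta.$$
Moreover $|\operatorname{curl}^*\Theta|\le(\delta^{-1}|\Theta_0|+C)e^{-\rho/\delta}$. The Cauchy–Schwarz inequality and (5.3) yield
$$\Big(\int_\Gamma G\cdot\Theta_0\,d\sigma\Big)^2\le D(\delta)\int_\Omega\big(|\operatorname{curl}^*\Theta|^2+\delta^{-2}|\Theta|^2\big)\le\frac{D(\delta)}\delta\Big(\int_\Gamma|\Theta_0|^2d\sigma+o(1)\Big).$$
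Let $\delta\to0$, and then let $\Theta_0\to G$ in $L^2(\Gamma)$. This gives $\liminf D(\delta)/\delta\ge\int_\Gamma|E|^2d\sigma$. ∎

### 5.3. The case of sharp edges

We choose $X$ so that $X\cdot n=1$ on $\Gamma\setminus\Sigma$. Near an edge, take
$$X=\frac{n_++n_-}{1+n_+\cdot n_-},$$
where $n_\pm$ smoothly extend the normals of the two faces. Elsewhere extend $n$, and glue with a partition of unity. On an edge of opening $\alpha$, the field $X$ equals the vector $X_0$ of length $1/\sin(\alpha/2)$ along the bisector of $W$.

For small $t_0$, the map $(y,t)\mapsto\Phi_ty$ is bi-Lipschitz from $\Gamma\times(0,t_0)$ onto a collar $U\subset\Omega$, and it is smooth over each face. Write its inverse as $x\mapsto(y,\tau)$. Then
$$dx=j_\tau\,d\sigma\,d\tau,\qquad j_\tau=1+O(\tau),\qquad\nabla\tau=n(y)+O(\tau),\qquad r(x)\asymp r(y)+\tau.$$
Let $u,v$ be given by (4.4). In Sections 5.3.1 and 5.3.2, $\delta$ is complex and all estimates hold in sectors.

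#### 5.3.1. The energy of the approximation

We claim that
$$J(u)=\delta\int_\Gamma|E|^2d\sigma+O(|\delta|^2).\tag{5.4}$$
The times $t>t_0$ contribute an exponentially small amount to (4.6). Lemma 4.2 therefore gives
$$\operatorname{curl}u=\delta^{-1}e^{-\tau/\delta}G(y)\mathbf 1_U+O_{L^2}(|\delta|^{1/2}).\tag{5.5}$$
Hence $\delta^2\int\operatorname{curl}u\cdot\operatorname{curl}u=\frac\delta2\int_\Gamma|E|^2d\sigma+O(|\delta|^2)$.

Next write $q(w)=\int Mw\cdot w$, with $M$ a smooth symmetric matrix. Then
$$q(u)=q(E)-2\int ME\cdot v+O(|\delta|).$$
Since $\lambda>1/2$, (3.2) implies $E\in L^4\cap W^{1,4/3}(\Omega)$. Thus $u$ is bounded in $L^4$. We may also integrate by parts, because $u\in H^1_0(\Omega)$ and $H^1\subset L^4$. This gives
$$\Big|\int ME\cdot v\Big|=|\delta|\,\Big|\int_\Omega L^*(ME)\cdot u\Big|\le C|\delta|.$$
By Lemma 4.2 and (4.2), $\int v\cdot v=\frac\delta2\int_\Gamma|E|^2d\sigma+O(|\delta|^2)$. This proves (5.4).

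#### 5.3.2. The residual

From $u=RE-\delta RNu$ we get $v=E-RE+O_{L^2}(|\delta|)$. In $U$, integration by parts along a trajectory gives
$$E-RE=e^{-\tau/\delta}E(y)+w,\qquad w(x)=\int_0^{\tau}e^{-t/\delta}(X\cdot\nabla E)(\Phi_{-t}x)\,dt.$$
On $\Omega\setminus U$ we have $|E-T_tE|\le Ct$ for $t<t_0/2$, so $E-RE=O_{L^2}(|\delta|)$ there. Together with (5.5), this yields
$$\ell_u(\varphi)=\int_Ue^{-\tau/\delta}\big(\delta\,G(y)\cdot\operatorname{curl}\varphi-E(y)\cdot\varphi\big)-\int_Uw\cdot\varphi+O(|\delta|)\|\varphi\|_\delta.\tag{5.6}$$

Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\chi_\delta=\chi(r(y)/|\delta|),\qquad G_1=\chi_\delta G(y),\qquad G_2=(1-\chi_\delta)G(y).$$
The field $G_2$ is Lipschitz in $U$, so we can integrate its contribution by parts. There is no boundary term on $\Gamma$, and the one on $\{\tau=t_0\}$ is exponentially small.

The identity $\sum_in_iG_{ij}=E_j$ gives
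$$\delta\operatorname{curl}^*(e^{-\tau/\delta}G_2)=e^{-\tau/\delta}\big((1-\chi_\delta)E(y)+\delta\operatorname{curl}^*G_2+O(\tau|E(y)|)\big).$$
The last term is $O_{L^2}(|\delta|^{3/2})$. Therefore
$$\ell_u(\varphi)=\int_U\big(P_\delta\cdot\varphi+\delta\,Q_\delta\cdot\operatorname{curl}\varphi\big)+O(|\delta|)\|\varphi\|_\delta,\tag{5.7}$$
where
$$P_\delta=e^{-\tau/\delta}\big(\delta\operatorname{curl}^*G_2-\chi_\delta E(y)\big)-w,\qquad Q_\delta=e^{-\tau/\delta}G_1.\tag{5.8}$$

Set $b=r(y)/|\delta|$ and $t=\tau/|\delta|$. By (3.2),
$$|w|\le C|\delta|^{\lambda-1}\int_0^te^{-c(t-t')}(b+t')^{\lambda-2}\,dt'.$$
Split this integral at $t'=1$, and estimate the other terms of (5.8) directly by (3.2). We obtain
$$|P_\delta|+|Q_\delta|\le C|\delta|^{\lambda-1}\Big(e^{-ct}\min(b^{\lambda-1},b^{\lambda-2})+(1+b+t)^{\lambda-2}\Big).\tag{5.9}$$
Because $1/2<\lambda<1$, the bracket belongs to $L^2\cap L^p((0,\infty)^2)$ for some $p>2$. Thus $\|\ell_u\|_*\le C|\delta|^\lambda$. By (5.4) and Lemma 4.1(a),
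$$D(\delta)-\delta\int_\Gamma|E|^2d\sigma=O(|\delta|^{2\lambda})\quad\text{in sectors}.\tag{5.10}$$

#### 5.3.3. The problem in the infinite sector

In $W$, write $\xi=y_0+\tau_0X_0$ with $y_0\in\partial W$. Define $G_0,w_0,P_0,Q_0$ by the formulas above, with $\delta=1$ and with $(E_0,X_0,y_0,\tau_0)$ in place of $(E,X,y,\tau)$. The bound (5.9) holds for them, so $P_0,Q_0\in L^2(W)$.

Let $V(W)$ be the $H^1$ closure of $\nabla^\perp C_c^\infty(W)$. It contains every divergence-free field of $H^1_0(W)$. To see this, translate along the bisector, mollify, and cut off the stream function at infinity using Hardy's inequality. We set
$$\ell_0(\varphi)=\int_W\big(P_0\cdot\varphi+Q_0\cdot\operatorname{curl}\varphi\big),\qquad c(\alpha)=\sup_{\varphi\in V(W)\setminus\{0\}}\frac{|\ell_0(\varphi)|^2}{\|\varphi\|^2+\|\nabla\varphi\|^2}.$$

**Lemma 5.2.** $0<c(\alpha)<\infty$.

*Proof.* Finiteness follows from $P_0,Q_0\in L^2$. For compactly supported $\varphi$, undoing the integration by parts gives
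$$\ell_0(\varphi)=\int_We^{-\tau_0}G_0(y_0)\cdot\operatorname{curl}\varphi-\int_W\big(e^{-\tau_0}E_0(y_0)+w_0\big)\cdot\varphi.$$
The last bracket belongs to $L^2_{\rm loc}(W)$.

Suppose that $\ell_0=0$. Taking $\varphi=\nabla^\perp f$, we see that $\Delta(e^{-\tau_0}G_0(y_0))\in H^{-1}_{\rm loc}(W)$. Hence $e^{-\tau_0}G_0(y_0)\in H^1_{\rm loc}(W)$.

However, $|G_0(y_0)|=\lambda|y_0|^{\lambda-1}$, and $|y_0|$ is proportional to the distance to the line carrying the bisector. This function is unbounded on every segment crossing the bisector, which is impossible for an $H^1$ function. ∎

#### 5.3.4. The limit of the residual

Now let $\delta>0$. We show that
$$\delta^{-2\lambda}\|\ell_u\|_*^2\longrightarrow c(\alpha)\int_\Sigma a^2\,dz.\tag{5.11}$$

Near $\Sigma$, we evaluate fields at $(z,\delta\xi)$ and express them in the orthonormal frame at $(z,0)$. The volume element is $\delta^2(1+O(\delta|\xi|))\,dz\,d\xi$.

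Consider an edge of opening $\alpha$, and fix $\xi$ off the bisector. Then $\tau/\delta\to\tau_0$, and the transverse coordinate of $y$, divided by $\delta$, tends to $y_0$. The first derivatives converge as well, since the collar map is smooth over each face. By (3.2),
$$\delta^{1-\lambda}(P_\delta,Q_\delta)(z,\delta\xi)\longrightarrow a(z)\,(P_0,Q_0)(\xi)\quad\text{almost everywhere}.\tag{5.12}$$
Indeed, $E'$ contributes $O(\delta^{\mu-\lambda})$, and derivatives in $z$ carry an extra factor $\delta$. On the other edges the limit is zero.

By (5.9), the rescaled fields are bounded in $L^p$ with $p>2$ and have uniformly small $L^2$ tails. So (5.12) holds in $L^2$, and the region away from $\Sigma$ contributes $o(\delta^\lambda)$ to $\|\ell_u\|_*$.

*Upper bound.* Let $\varphi_\delta\in V$ be real, with $\|\varphi_\delta\|_\delta\le1$. Put $\hat\varphi_\delta(z,\xi)=\delta\varphi_\delta(z,\delta\xi)$. The fields $\hat\varphi_\delta$, $\nabla_\xi\hat\varphi_\delta$ and $\delta\partial_z\hat\varphi_\delta$ are bounded in $L^2$.

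Along a subsequence they converge weakly to $\hat\varphi$, $\nabla_\xi\hat\varphi$ and $0$. The third limit is zero because it is zero in the sense of distributions. Let $\hat\varphi_\perp$ be the transverse part of $\hat\varphi$. It vanishes outside the sector and satisfies
$$\operatorname{div}_\xi\hat\varphi_\perp=0,\qquad\int_\Sigma\|\hat\varphi_\perp(z,\cdot)\|_{H^1}^2\,dz\le1.$$
So $\hat\varphi_\perp(z,\cdot)\in V(W)$ for almost every $z$ on the edges of opening $\alpha$. The fields $P_0$ and $Q_0$ have only transverse components. By (5.7) and (5.12),
$$\delta^{-\lambda}\ell_u(\varphi_\delta)\longrightarrow\int_\Sigma a(z)\,\ell_0\big(\hat\varphi_\perp(z,\cdot)\big)\,dz\le\Big(c(\alpha)\int_\Sigma a^2\,dz\Big)^{1/2}.$$

*Lower bound.* Let $f\in C_c^\infty(W)$, and define
$$\varphi_\delta=\operatorname{curl}^*\big(a(z)f(\xi/\delta)\,d\xi_1\wedge d\xi_2\big)\in\mathcal D.$$
Then $\hat\varphi_\delta\to a(z)\nabla^\perp f$ uniformly, together with the rescaled first derivatives. Hence
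$$\|\varphi_\delta\|_\delta^2\to\|\nabla^\perp f\|_{H^1}^2\int_\Sigma a^2\,dz,\qquad\delta^{-\lambda}\ell_u(\varphi_\delta)\to\ell_0(\nabla^\perp f)\int_\Sigma a^2\,dz.$$
Taking the supremum over $f$ completes the proof of (5.11).

For $\delta>0$, Lemma 4.1(a), (5.4) and (5.11) give the expansion of Theorem 3.4, since $2\lambda<2$. The bound (5.10) and Lemma 4.1(c) extend it to sectors. ∎
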